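\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}

\begin{document}

\title{Long Massey Products of Line Arrangement Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ and every even $n\ge4$, some monomial reflection arrangement has a non-vanishing $n$-fold Massey product of degree one classes over $\F_p$. For odd $p$, the arrangement $\A(r,1,3)$ has non-vanishing products exactly when $p$ divides $r$. The shortest ones have length $3$ if $p=3$ and length $4$ otherwise, which corrects a theorem of Matei. For $p\ge5$ we find non-vanishing triple products on the arrangement dual to the $p$-torsion points of a smooth cubic.
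\end{abstract}

\maketitle

\section{Introduction}

The complement of a complex hyperplane arrangement is $\Q$-formal, by Brieskorn~\cite{Br}, so its rational Massey products vanish. Ekedahl~\cite{Ek} showed that a $\Q$-formal variety can have non-vanishing Massey products over $\F_p$, and Matei~\cite{Ma} took up this question for arrangements. He considered the monomial arrangement $\A(r,1,d)$ in $\C^d$, with equation
\[
z_1\cdots z_d\prod_{i<j}(z_i^r-z_j^r)=0 .
\]
His main theorem asserts that, for odd $p$, the complement of $\A(p,1,3)$ has non-vanishing triple products over $\F_p$.

Since then, Salvatore~\cite{Sa} has shown, using a Hochschild obstruction class, that the braid arrangements of rank at least $3$ are not $\F_2$-formal. Cirici and Horel~\cite{CH} have restricted the length of a Massey product in terms of the field of definition, and Liu, Maxim and Wang~\cite{LMW} have related long products to the homology of cyclic covers. The example of a non-vanishing product on an arrangement quoted in the last two papers is Matei's.

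In this paper a \emph{Massey product} is always a product $\langle\l_1,\dots,\l_n\rangle\subset H^2(X,\F_p)$ of $n\ge3$ classes of degree one. It is \emph{non-vanishing} if it is defined and no defining system gives zero. Our main result produces such products of arbitrarily large length, at every prime.

\begin{theorem}\label{th:long}
Let $q$ be a power of a prime $p$, let $r$ be a multiple of $q$, and let $d\ge3$. For every even $n$ with $4\le n\le q$, the complement of $\A(r,1,d)$ has a non-vanishing $n$-fold Massey product over $\F_p$. If $p=2$, this also holds for every odd $n$ with $7\le n\le q$.
\end{theorem}

In rank three and for odd primes we determine exactly when non-vanishing products exist, and where they begin.

\begin{theorem}\label{th:exact}
Let $p$ be an odd prime. The complement of $\A(r,1,3)$ has a non-vanishing Massey product over $\F_p$ if and only if $p\mid r$. In that case the least length of such a product is $3$ if $p=3$, and $4$ if $p\ge5$.
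\end{theorem}

Thus $\A(p,1,3)$ does have non-vanishing products, but for $p\ge5$ none of them is a triple product, contrary to Theorem~4.1 in the arXiv version of~\cite{Ma}. The two classes used there are pulled back from $\C\setminus\{0,1\}$ by the map $(z_3^p-z_2^p)/(z_1^p-z_2^p)$, so their products vanish by naturality. The existence of non-vanishing triple products at every prime therefore needs other examples.

\begin{theorem}\label{th:triple}
For every prime $p$ there is a line arrangement in $\C P^2$ whose complement has a non-vanishing triple Massey product over $\F_p$. For $p\ge5$ one can take the $p^2$ lines dual to the $p$-torsion points of any smooth cubic.
\end{theorem}

For line arrangements we leave open the odd lengths $n\ge5$ when $p$ is odd, and the single length $5$ when $p=2$. If one non-linear curve is allowed, then every length occurs at every prime (Proposition~\ref{pr:curves}).

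The complement of $\A(r,1,3)$ covers the space of pairs of distinct points in $\C\setminus\{0,1\}$. Loops of the two points commute up to conjugates of the meridian of the diagonal. We choose the classes so that, if their product vanished, almost all of these conjugates would act trivially in an associated unipotent representation. One commutator then gives a contradiction, whatever the defining system.

Section~\ref{sec:massey} translates Massey products into representations, and Section~\ref{sec:groups} describes the groups of the monomial arrangements. Section~\ref{sec:nonvan} contains the non-vanishing results. In Section~\ref{sec:res} we classify the pairs of classes with zero cup product and complete the proof of Theorem~\ref{th:exact}. Section~\ref{sec:quest} lists some questions.

\section{Massey products and unipotent matrices}\label{sec:massey}

Cohomology has coefficients in $\F_p$. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$ in a group. Let $U_{n+1}$ be the group of unipotent upper triangular matrices over $\F_p$, acting on a space with basis $e_0,\dots,e_n$. Let $E_{i,k}$ be the matrix units and put $W_i=\langle e_0,\dots,e_i\rangle$. A homomorphism $\rho$ to $U_{n+1}$, or to its quotient by the center, has \emph{type} $(\l_1,\dots,\l_n)$ if $\rho_{i-1,i}=\l_i$ for all $i$.

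\begin{theorem}[Dwyer~\cite{Dw}]
Let $X$ be a connected $CW$-complex. The product $\langle\l_1,\dots,\l_n\rangle$ is defined if and only if there is a homomorphism of type $(\l_1,\dots,\l_n)$ from $\pi_1(X)$ to $U_{n+1}$ modulo its center. It contains zero if and only if there is one to $U_{n+1}$.
\end{theorem}

The obstruction to filling in the corner entry of a given homomorphism is the class of $\sum_k\rho_{0,k}\cup\rho_{k,n}$ in $H^2(\pi_1(X))\subset H^2(X)$. Products of classes pulled back from one free group vanish. A defined product with some $\l_i=0$ also vanishes, as one sees by taking a block sum.

\begin{lemma}\label{lem:comm}
Let $\rho\colon G\to U_{n+1}$ have type $(\l_1,\dots,\l_n)$, with all $\l_i\neq0$. Then the $G$-fixed vectors are the multiples of $e_0$. Let $\phi\neq0$ be a strictly upper triangular matrix commuting with $\rho(G)$, and let $N$ be least such that some $\phi_{i,i+N}\ne0$. Then $\l_i$ and $\l_{i+N}$ are proportional for $1\le i\le n-N$.
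\end{lemma}

\begin{proof}
For the first claim, look at the last non-zero coordinate of a fixed vector. For the second, commutation gives $\phi_{i-1,i-1+N}\,\l_{i+N}=\l_i\,\phi_{i,i+N}$. So all the $\phi_{i,i+N}$ are non-zero, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:heis}
Let $p$ be odd and suppose that $\langle\l,\mu,\l\rangle$ contains zero. Then there is a homomorphism $\pi_1(X)\to U_3$ of type $(\l,\mu)$ which kills every element $g$ with the following properties: $\l(g)=\mu(g)=0$, and $g$ commutes with some $h$ with $\l(h)\neq0$.
\end{lemma}

\begin{proof}
Let $\rho$ have type $(\l,\mu,\l)$, and put $w=\frac12(\rho_{0,2}-\rho_{1,3}+\l\mu)$, with the pointwise product. Then $w(gh)=w(g)+w(h)+\l(g)\mu(h)$, so $w$ is the corner entry of a homomorphism to $U_3$. For $g,h$ as in the statement, the corner of $\rho(gh)=\rho(hg)$ gives $\rho_{0,2}(g)\l(h)=\l(h)\rho_{1,3}(g)$. Hence $w(g)=0$.
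\end{proof}

\section{Monomial arrangements and braid groups}\label{sec:groups}

\subsection{Local groups}
Let $X$ be the complement of a line arrangement in $\C P^2$. A class in $H^1(X)$ is a function on the lines with sum zero, namely its values on the meridians. Near a multiple point $P$, the space $X$ is homotopic to the product of a circle with a wedge of circles. The first factor is a loop $\d_P$, the product of the local meridians. By Brieskorn's lemma~\cite{Br,OT}, $H_2(X,\Z)$ is spanned by the tori of the commuting pairs $(\d_P,m)$, where $m$ is a local meridian at $P$.

Evaluation on these tori gives the following criterion, compare Falk~\cite{Fa1}; it also holds over $\Z$. Put $v=(\l,\mu)$, and call vectors \emph{collinear} if they lie on one line through the origin.

\begin{lemma}\label{lem:cup}
One has $\l\cup\mu=0$ if and only if, at each multiple point $P$, the vectors $v(L)$, $L\ni P$, are collinear or have sum zero.
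\end{lemma}

\subsection{Monomial arrangements}
Let $X_r\subset\C P^2$ be the projective complement of $\A(r,1,3)$. The complement in $\C^3$ is $X_r\times\C^*$. A class which is non-zero on the factor $\C^*$ has zero cup product only with its own multiples, and these are pulled back from a circle. So the two complements have non-vanishing products of the same lengths. The complement of $\A(r,1,3)$ is a retract of that of $\A(r,1,d)$, by the section $z_k=(k-2)(|z_1|+|z_2|+|z_3|)$, $k\ge4$. It is therefore enough to study $X_r$.

Let $\zeta=\exp(2\pi\sqrt{-1}/r)$. Besides the coordinate lines $H_l=\{z_l=0\}$ there are three \emph{families} of lines, indexed by $\Z/r$:
\[
L_1(i)\colon z_2=\zeta^iz_3,\qquad L_2(j)\colon z_3=\zeta^jz_1,\qquad L_3(k)\colon z_1=\zeta^kz_2 .
\]
The multiple points are the \emph{inner points} $L_1(i)\cap L_2(j)\cap L_3(k)$ with $i+j+k=0$, the double points $H_l\cap L_l(i)$, and three \emph{vertices}. The $l$-th vertex lies on the $l$-th family and on the two coordinate lines other than $H_l$.

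Put $S=\C\setminus\{0,1\}$ and $F=\pi_1(S)=\langle a,b\rangle$, where $a,b$ encircle $0,1$. The functions
\[
s'=\frac{z_3-z_2}{z_1-z_2},\qquad s''=\frac{z_1}{z_3}\,s'
\]
identify $X_1$ with $S\times S$ minus the diagonal; the inverse is $z_1/z_3=s''/s'$, $z_2/z_3=(1-s'')/(1-s')$. Put $G_r=\pi_1(X_r)$. We get a surjection $G_1\to F\times F$, whose kernel $Z$ is the normal closure of the meridian $\d$ of the diagonal. The $r$-th power map $X_r\to X_1$ is a covering, and
\[
G_r=\text{the preimage of }\{(g,h)\in F\times F: g\equiv h\text{ in }H_1(F,\Z/r)\}.
\]

The formulas for $s',s''$ show the following. The diagonal corresponds to the blown-up point $[1:1:1]$, so the loops $\d_P$ at the inner points of $X_r$ are the $G_1$-conjugates of $\d$. The loops $\d_P$ at the three vertices map to $(g^r,1)$, and the meridians of the three lines $H_l$ map to $(1,g^r)$, with $g$ conjugate to $a$, $b$, $(ab)^{-1}$ respectively.

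We regard $G_1$ as a group of pure braids on the points $0<s'<s''<1$. In the Artin generators, $\d=\sigma_2^2$. Put
\[
a'=\sigma_1^2,\quad b'=\sigma_2\sigma_3^2\sigma_2,\qquad a''=\sigma_2\sigma_1^2\sigma_2,\quad b''=\sigma_3^2 .
\]
For $h\in F$, let $h'$ and $h''$ be the corresponding words in $a',b'$ and in $a'',b''$. They map to $(h,1)$ and $(1,h)$. The full twists $\hat a=a'a''$ and $\hat b=b'b''$ commute with $\d$, and together with $\d$ they generate the local group at $[1:1:1]$. Since $a''\d^{-1}b'=b'\d^{-1}a''$, we have
\begin{equation}\label{eq:rel}
[a',a'']=[a',b'']=[b',b'']=1,\qquad [b',a'']={}^{b'}\d\cdot{}^{a''}\d^{-1}.
\end{equation}

The group $F\times F$ acts on $Z^{\rm ab}$, and its diagonal fixes $\d$. So $h\mapsto\d_h={}^{h'}\d$ extends to a surjection of modules $\Z F\to Z^{\rm ab}$, where $(g_1,g_2)$ acts by $h\mapsto g_1hg_2^{-1}$. We use it to name elements of $Z^{\rm ab}$. Expanding commutators by means of~\eqref{eq:rel} gives
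\begin{equation}\label{eq:fox}
[g',h'']=(\partial_bg)\,(b-a^{-1})\,\overline{\partial_ah}\qquad\text{in }Z^{\rm ab}.
\end{equation}
Here $\partial_a,\partial_b$ are the Fox derivatives and the bar inverts group elements. This is a form of Turaev's intersection pairing~\cite{Tu}. For $c=[a,b]$ we have $\partial_bc=a-c$ and $\partial_ac=1-aba^{-1}$. Hence
\begin{align}
\label{eq:bc}[b',c'']&=b-c^{-1}-a^{-1}+b^{-1}a^{-1},\\
\label{eq:cc}[c',c'']&=ca^{-1}-ac^{-1}+(\text{terms with exponent sum $\pm1$ in $b$}).
\end{align}

\subsection{Three cohomology classes}\label{sub:classes}
Let $q\ge3$ be a power of $p$ dividing $r$. Let $\bar F$ be the quotient of $F$ by all $q$-th powers, and put
\[
Q=\{(g,h)\in\bar F\times\bar F: g\equiv h\text{ in }H_1(F,\Z/q)\}.
\]
There is a natural homomorphism $G_r\to Q$.

\begin{lemma}\label{lem:zero}
The map $H^2(Q)\to H^2(X_r)$ is zero.
\end{lemma}

\begin{proof}
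The loops $\d_P$ at the inner points and at the vertices die in $Q$, and so do the meridians of the $H_l$. So on each of the tori spanning $H_2(X_r,\Z)$, the map to $Q$ factors through $\Z$.
\end{proof}

Let $\a,\b\colon F\to\F_p$ be the exponent sums in $a,b$. They define classes on $Q$ through either projection. To define a third class, put $R_k=\F_p[a^{\pm1},b^{\pm1}]/\m^k$, where $\m=(a-1,b-1)$. The cocycle $\partial_b\colon F\to R_{q-1}$ descends to $\bar F$, since $\partial_b(g^q)=(g-1)^{q-1}\partial_bg$. Modulo $a-1$, it depends only on the exponent sum in $b$ modulo $q$. So we get a cocycle
\[
\omega\colon Q\to R_{q-2},\qquad \omega(g,h)=\frac{\partial_bg-\partial_bh}{a-1}.
\]
Let $\g=\omega\bmod\m$. We also regard $\a,\b,\g$ as classes on $G_r$. The rules for Fox derivatives give, for $h\in F$,
\begin{equation}\label{eq:gamma}
\g({}^{h'}\hat a)=-\b(h),\quad \g({}^{h'}\hat b)=\a(h),\quad \g({}^{h'}c')=1,\quad \g(c'')=-1 .
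\end{equation}
In particular $\a,\b,\g$ are linearly independent.

\section{Non-vanishing Massey products}\label{sec:nonvan}

\subsection{Long products of monomial arrangements}
Theorem~\ref{th:long} follows from the next statement.

\begin{theorem}
Let $n=j+3\le q$, where $j\ge1$. Assume that $j$ is odd, or that $p=2$ and $j\ge4$. Then the product
\[
\langle\b,\underbrace{\a,\dots,\a}_{j},\g,\a+\b\rangle
\]
is non-vanishing on $X_r$.
\end{theorem}

\begin{proof}
\emph{Step 1: the product is defined.}
Put $A=\sum_{i=1}^jE_{i,i+1}$. The assignment $a\mapsto1+A$, $b\mapsto1+E_{0,1}$ defines a homomorphism $\bar F\to U_{j+2}$, as $j+2\le q$. Through the first projection, it gives the entries of a defining system on $Q$ with indices in $[0,j+1]$.

Let $M_1$ be its block with indices in $[1,j+1]$, and let $M_2$ be the representation of type $(\a+\b)$ with indices $j+2,j+3$. Both factor through $H_1(F,\Z/q)$. The module $\operatorname{Hom}(M_2,M_1)/\langle E_{1,n}\rangle$ is killed by $\m^{j+1}$, and $j+1\le q-2$. So $\omega\cdot E_{j+1,j+2}$ is a cocycle with values in this module. It gives all the entries with indices in $[1,n]$, except $(1,n)$.

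Only the entries $(0,n-1)$ and $(1,n)$ are still needed. The obstructions to them come from $H^2(Q)$, so they vanish on $X_r$ by Lemma~\ref{lem:zero}.

\smallskip
\emph{Step 2: the action of $Z$.}
Suppose now that $\rho\colon G_r\to U_{n+1}$ has the given type, and let $\bar\rho$ be the subrepresentation on $W_{j+2}$. For $g\in G_1$, the matrix $\phi=\rho({}^g\d)-1$ commutes with the image of $D=\langle{}^g\hat a,{}^g\hat b\rangle$. The classes $\a,\b$ are independent on $D$.

Suppose that $\g|_D\neq0$. In Lemma~\ref{lem:comm}, $N\le j$ would make $\b$ proportional to $\a$ on $D$, while $N=j+1$ or $N=j+2$ would make $\a+\b$ proportional to $\a$ or $\b$. So $\phi$ is a multiple of $E_{0,n}$, and $\bar\rho({}^g\d)=1$.

Suppose that $\g|_D=0$. By Lemma~\ref{lem:comm} applied to $W_{j+1}$, we have $\phi W_j=0$ and $\phi e_{j+1}\in W_0$. As $D$ fixes $e_{j+2}$ modulo $W_j$, it fixes $\phi e_{j+2}\in W_{j+1}$. Hence $\phi e_{j+2}\in W_0$. Next, $\phi e_n$ lies in $W_{j+1}$ and is fixed by $D$ modulo $W_0$. Hence $\phi e_n\in W_1$.

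In both cases we find that $\bar\rho(Z)$ lies in the abelian group of matrices
\[
(u,\e):=1+uE_{0,j+1}+\e E_{0,j+2}.
\]
Conjugation by $\bar\rho(g)$ sends $(u,\e)$ to $(u,\e-\g(g)u)$. Write $\bar\rho(\d_h)=(u(h),\e(h))$. Then
\begin{equation}\label{eq:equiv}
u(gh)=u(h),\qquad \e(gh)=\e(h)-\g(g')u(h)\qquad\text{for }g\in[F,F].
\end{equation}
By~\eqref{eq:gamma}, $u(h)=\e(h)=0$ unless $\a(h)=\b(h)=0$.

Put $u_t=u(a^t)$, so that $u_t=0$ for $p\nmid t$. The element $\d_{a^t}$ commutes with $\hat a$. For $p\mid t$, the corner entry of this relation, together with $\phi e_n\in W_1$ and $\b(\hat a)=0$, gives
\begin{equation}\label{eq:eps}
\e(a^t)=-\kappa u_t,\qquad\text{where }\kappa=\rho(\hat a)_{j+1,n}.
\end{equation}
This holds trivially for $p\nmid t$.

\smallskip
\emph{Step 3: a commutator.}
For $t\ge0$ put $c_t={}^{a'^t}c'$ and $d_t={}^{\hat a^t}c'=[a''^t,c_t]\,c_t$. Recall that $a'$ commutes with $a''$ and $c''$. By~\eqref{eq:fox},
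\[
[a''^t,c_t]=-a^t(a-c)(b-a^{-1})(1+a^{-1}+\dots+a^{1-t}),
\]
so the $u$-entry of this element is $u_t-u_0$. By~\eqref{eq:cc}, $[c_t,c'']$ equals $a^tca^{-1}-a^{t+1}c^{-1}$ up to terms killed by $\bar\rho$. Now use the identity $[gh,k]={}^g[h,k]\,[g,k]$, together with \eqref{eq:equiv} and \eqref{eq:eps}. We get $\bar\rho([d_t,c''])=1+K(t)$, where
\begin{equation}\label{eq:K}
\begin{split}
K(t)={}&(u_{t-1}-u_{t+1})(E_{0,j+1}-\kappa E_{0,j+2})\\
&+(u_0-u_{t-1}-u_t-u_{t+1})E_{0,j+2}.
\end{split}
\end{equation}
Since $\g(c''d_t)=0$, we have $K(t)\bar\rho(c''d_t)=K(t)$. Therefore
\begin{equation}\label{eq:K2}
K(t)=\bar\rho(d_t)\bar\rho(c'')-\bar\rho(c'')\bar\rho(d_t).
\end{equation}

\smallskip
\emph{Step 4: leading terms.}
Give $e_i$ weight $i$ for $i\le j+1$, and give $e_{j+2}$ weight $j+3$. Say that a matrix unit has \emph{order} $k$ if it lowers the weight by $k$. The parts of order $1$ of $\bar\rho(\hat a)$ and $\bar\rho(\hat b)$ are $A$ and $E_{0,1}$. Those of $\bar\rho(c')$ and $\bar\rho(c'')$ are zero; let $C',C''$ be their parts of order $2$. By~\eqref{eq:rel},
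\[
[\hat a,\hat b]={}^{a'}[b',a'']^{-1}\cdot c'\cdot[b',c'']\cdot c''.
\]
The first and third factors lie in $Z$. By \eqref{eq:fox} and \eqref{eq:bc}, their $u$-entries are $u_0$ and $-u_0$. Hence
\[
C'+C''=AE_{0,1}-E_{0,1}A=-E_{0,2},\qquad C'_{j+1,j+2}=1 .
\]

Let $\Delta$ be the forward difference in $t$. In~\eqref{eq:K2}, applying $\Delta$ amounts to applying $\operatorname{Ad}\bar\rho(\hat a)-1$ to $\bar\rho(d_t)$. So $\Delta^kK(t)$ has no terms of order less than $k+4$, and its part of order $k+4$ is
\[
K_k=(\ad_A^kC')C''-C''(\ad_A^kC').
\]
Row $0$ and column $j+2$ of $A$ are zero. Thus $\ad_A^{j-1}C'$ has entry $(-1)^{j-1}C'_{0,2}$ at $(0,j+1)$, and entry $1$ at $(2,j+2)$. Our assumption gives $(-1)^{j-1}=1$ in $\F_p$. So
\begin{equation}\label{eq:one}
\Delta^{j-1}K(t)_{0,j+2}=(K_{j-1})_{0,j+2}=-C'_{0,2}-C''_{0,2}=1 .
\end{equation}

\smallskip
\emph{Step 5: the contradiction.}
Since $u_{\pm1}=0$, we have $K(0)=0$. For $j=1$ this contradicts~\eqref{eq:one}.

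Let $j\ge2$ and put $w_t=\Delta^{j-1}u_t$. The entry $(0,j+1)$ has order $j+1$, so it vanishes in $\Delta^{j-2}K(t)$. By~\eqref{eq:K}, this says that $w_{t-1}+w_t=0$. Then \eqref{eq:K} and \eqref{eq:one} give $w_t=1$ for all $t\ge0$. For odd $p$ these two equations are incompatible. For $p=2$ and odd $j$, the operator $\Delta^{j-1}$ involves only even shifts, so $w_1=0$, again a contradiction.

Finally, let $p=2$ and $j\ge4$. Then $w_t=(K_{j-3})_{0,j+1}$. Put $y_i=C'_{i,i+2}=C''_{i,i+2}$ for $1\le i\le j-1$, and $T=\ad_A^{j-3}C'$. By~\eqref{eq:K}, the following entries vanish:
\[
(K_0)_{0,4}=y_2,\qquad (K_1)_{j-2,j+2}=y_{j-1},\qquad (K_{j-3})_{2,j+2}=T_{2,j+1}+y_2 .
\]
Hence $w_t=T_{0,j-1}\,y_{j-1}+C''_{0,2}\,T_{2,j+1}=0$, a contradiction.
\end{proof}

\subsection{Triple products at the primes $2$ and $3$}
For $r=3$, the next statement is the case $p=3$ of Matei's theorem. We prove it with different classes.

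\begin{proposition}\label{pr:three}
If $3\mid r$, then $X_r$ has a non-vanishing triple product over $\F_3$.
\end{proposition}

\begin{proof}
Take the classes $\a,\b,\g$ on $X_3$, with $q=3$. They vanish on the $H_l$, and they have zero sum at the inner points and at the vertices. So they are affine functions on the three families, with a common slope. The slope is zero for $\a,\b$, hence non-zero for $\g$. Restrict these classes to $X_r\subset X_3$. By Lemma~\ref{lem:cup}, $\langle\g,\a,\g\rangle$ is defined. Suppose that it vanishes, and let $\rho\colon G_r\to U_3$ be given by Lemma~\ref{lem:heis}.

Each line of $\A(r,1,3)\setminus\A(3,1,3)$ contains an inner point $P$ with $\g(\d_P)\ne0$. So $\rho$ kills its meridian, and $\rho$ factors through $G_3$. It also kills $\d_P$ at the vertices, and it kills $\d_h$ unless $\a(h)=\b(h)=0$. The remaining $\d_h$ all have the central image $\rho(\d)$. Conjugating~\eqref{eq:cc} by $a'$ gives $\rho(\d)=\rho([{}^{a'}c',c''])$. This is trivial, because $\rho(\ker\a)$ is abelian. Thus $\rho$ factors through $G_3/Z\subset F\times F$.

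For $g$ in the kernel of $F\to H_1(F,\Z/3)$, let $\psi(g)\in\F_3^2$ consist of the entries $(0,1)$ and $(0,2)$ of $\rho(g,1)$. The homomorphism $\psi$ is $F$-equivariant, where $b$ acts trivially on $\F_3^2$ and $a$ acts by $\tau(x,y)=(x,y-x)$. The vertices give $\psi(a^3)=\psi(b^3)=\psi((ab)^3)=0$. On the other hand,
\[
(ab)^3=[a,b]\cdot{}^b[a^2,b]\cdot{}^{b^2}[a^3,b]\cdot b^3a^3 .
\]
So $\psi((ab)^3)=(3+2\tau+\tau^2)\psi(c)=(\tau-1)\psi(c)=(0,-1)$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:two}
The complement of the twelve lines $\prod_{i<j}(z_i^4-z_j^4)=0$ has a non-vanishing triple product over $\F_2$.
\end{proposition}

\begin{proof}
Let $\l(L_l(i))=i\bmod2$, and let $\mu$ take the values $1,0,1$ on the three families. Both have zero sum at every multiple point, so $\langle\l,\l,\mu\rangle$ is defined. Suppose that $\rho$ has type $(\l,\l,\mu)$. Its upper left $3\times3$ block is a homomorphism $f$ to $\Z/4$ lifting $\l$. Write $f_l(i)=f(L_l(i))$.

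If $\l,\mu$ are independent on the local group at $P$, then $\d_P$ commutes with an element on which $\l=0$ and $\mu=1$. The corner entry of this relation gives $f(\d_P)=0$. This applies to the inner points on $L_2(1)$ and $L_2(3)$. Hence $f_1(i+2)-f_1(i)$ is a constant $k$, and $2k=0$. It also applies to the first vertex, so that
\[
0=\textstyle\sum_if_1(i)=2f_1(0)+2f_1(1)+2k=2\quad\text{in }\Z/4,
\]
which is absurd.
\end{proof}

\subsection{Arrangements dual to torsion points}
Let $p\ge5$, and let $E\subset\C P^2$ be a smooth cubic with a flex as origin. Let $X$ be the complement, in the dual plane, of the lines $L_e$ dual to the points $e\in E[p]$. This arrangement is known for its many triple points~\cite{Du}. Choose a basis $\l,\mu$ of $\operatorname{Hom}(E[p],\F_p)$, and regard these functions on the lines as classes in $H^1(X)$. The next result, with Propositions~\ref{pr:three} and~\ref{pr:two}, proves Theorem~\ref{th:triple}.

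\begin{theorem}
The product $\langle\l,\mu,\l\rangle$ is non-vanishing on $X$.
\end{theorem}

The corner entries of the loops $\d_P$, on which the proof rests, are close in spirit to the linking invariant of~\cite{AFG}.

\begin{proof}
The multiple points correspond to the triples $\{e_1,e_2,e_3\}$ with sum zero and to the pairs $\{e,-2e\}$. So $\l\cup\mu=0$ and the product is defined. Suppose that it vanishes.

Write $E=\C/p\Lambda$, so that $E[p]=\Lambda/p\Lambda$, and put
\[
Y=\{u\in(\C\setminus\Lambda)^3: u_1+u_2+u_3=0\},\qquad N=\pi_1(Y).
\]
Send $u$ to the line which cuts out the points $u_1,u_2,u_3$ on $E$. This map $Y\to X$ takes a meridian of $\{u_i=e\}$ to a meridian of $L_e$. A homomorphism $N\to\F_p$ is determined by its values on the meridians, which form a triple $(f_1,f_2,f_3)$ of functions on $\Lambda$. At a lattice point $P=(e_1,e_2,e_3)$, its value on $\d_P$ is $\sum f_i(e_i)$. We need the following fact.

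\smallskip
$(*)$ \emph{If $\sum f_i(e_i)=0$ whenever $e_1$ or $e_2$ lies in $\Omega=\{e:\l(e)\ne0,-1\}$, then the $f_i$ are affine and the sum is zero at every $P$.}
\smallskip

Indeed, $\Omega-\Omega=\Lambda$ because $p\ge5$. Comparing two values of $e_2$ in $\Omega$ shows that $f_3(x+e)-f_3(x)$ is independent of $x$, for every $e\in\Lambda$. So $f_3$ is affine, and hence so are $f_1$ and $f_2$. An affine function which vanishes on $\Lambda\times\Omega$ is zero.

Let $w\colon N\to\F_p$ be the corner entry of the homomorphism given by Lemma~\ref{lem:heis}. Then $w(\d_P)=0$ unless $\l(e_1)=\l(e_2)=0$. Choose $\omega_1,\omega_2\in\Lambda$ dual to $\l,\mu$. The translations of $Y$ by
\[
(\omega_1,0,-\omega_1),\qquad(0,\omega_2,-\omega_2),\qquad(0,\omega_1,-\omega_1)
\]
induce automorphisms $\tau_1,\tau_2,\tau_3$ of $N$, after a choice of paths. Let $\a,\b$ now denote the constant triples $(1,0,-1)$ and $(0,1,-1)$. They are invariant under translations, and
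\[
\l\tau_1=\l+\a,\quad\mu\tau_1=\mu,\quad\mu\tau_2=\mu+\b .
\]
Put $w_1=w\tau_1-w$ and $w_2=w_1\tau_2-w_1$. It follows that $w_2(gh)=w_2(g)+w_2(h)+\a(g)\b(h)$. So $w_2$ is the corner of a homomorphism $\rho\colon N\to U_3$ of type $(\a,\b)$.

The function $P\mapsto w_2(\d_P)$ is supported where $\l(e_1)\in\{0,-1\}$ and $\l(e_2)=0$. Apply $(*)$ to the homomorphism $w_2\tau_3-w_2$. It shows that this function is invariant under the third translation. That translation moves its support off itself, so the function is zero. Thus $\rho$ factors through the quotient $\bar N$ of $N$ by all the $\d_P$.

The quotient of $Y$ by the lattice translations is the space of three distinct ordered points on $\C/\Lambda$, up to translation; the $u_i$ are their differences. Let $B$ be its fundamental group modulo the $\d_P$, and let $B=B_1\supset B_2\supset\cdots$ be the lower central series. Then $B_2\subset\bar N$. By $(*)$, every homomorphism $\bar N\to\F_p$ is given by affine functions, so it kills $[B,[B,\bar N]]$. Since $\a,\b$ are $B$-invariant, $h\mapsto\rho([g,h])$ is a homomorphism from $\bar N$ to the center of $U_3$, for each $g\in B$. Therefore $\rho(B_5)=1$.

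We now compute in the Lie ring $\bigoplus B_k/B_{k+1}$. Let $x_i,y_i$ be the classes of the two basic loops of the $i$-th point. Let $t_{ij}=t_{ji}$, of degree $2$, be the class of a meridian of the locus where the points $i,j$ collide. For $\{i,j,k\}=\{1,2,3\}$ we have the usual relations (compare~\cite{Be})
\[
\textstyle\sum x_i=\sum y_i=0,\qquad[x_i,y_j]=t_{ij},\qquad[x_i,t_{jk}]=[y_i,t_{jk}]=0 .
\]
They hold because we have divided by translations, because the loops $x_i,y_j$ cross once, and because $t_{jk}$ can be drawn away from the loops $x_i,y_i$. Killing $\d_P$ adds the relation $t_{12}+t_{13}+t_{23}=0$.

It follows that $[t_{12},t_{13}]$ is invariant under cyclic permutation of the indices. So is $\xi=[x_1,t_{12}]$, since $\xi=-[x_2,t_{12}]=[x_2,t_{23}]$. Moreover,
\[
[y_3,\xi]=[[y_3,x_1],t_{12}]=[t_{12},t_{13}].
\]
Summing over the cyclic permutations gives $3[t_{12},t_{13}]=0$ in $B_4/B_5$. But $(\a,\b)$ takes independent values on the meridians $t_{12},t_{13}$. So $\rho$ sends their commutator to an element of order $p\neq3$. This contradicts $\rho(B_5)=1$.
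\end{proof}

\subsection{A curve with one non-linear component}

\begin{proposition}\label{pr:curves}
Let $q$ be a power of $p$. The complement of the curve $xyz(x-z)(xy^q-z^{q+1})=0$ in $\C P^2$ has non-vanishing Massey products over $\F_p$ of every length $n$ with $3\le n\le q+1$.
\end{proposition}

\begin{proof}
In the chart $z=1$, the map $(x,xy^q)$ is a covering of $S\times S$. Its group consists of the pairs in $F\times F$ whose exponent sums in $a$ agree modulo $q$. Let $\b',\b''$ be the pullbacks of $\b$ by the two projections. Consider $\langle\b',\a,\dots,\a,\b''\rangle$, with $j=n-2$ copies of $\a$.

Let $A=\sum_{i=1}^jE_{i,i+1}$. On the indices $[0,j+1]$, apply $a\mapsto1+A$, $b\mapsto1+E_{0,1}$ to the first component. On the indices $[1,j+2]$, apply $a\mapsto1+A$, $b\mapsto1+E_{j+1,j+2}$ to the second. The common blocks agree, because $(1+A)^q=1$. So the product is defined.

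Suppose that $\rho$ is a homomorphism to $U_{n+1}$ of this type. Then $\rho(b,1)$ commutes with $(\operatorname{Ad}\rho(a,a)-1)^j\rho(1,b)$. The latter matrix is $E_{1,n}$ plus a multiple of $E_{0,n}$. This is impossible, since $\rho(b,1)_{0,1}=1$.
\end{proof}

\section{Resonance varieties and vanishing products}\label{sec:res}

In this section $p$ is odd. The resonance varieties of monomial arrangements in characteristic zero were studied by Cohen and Suciu~\cite{CS}. In characteristic $p$, components need not be linear or disjoint~\cite{Fa2}, so we classify them directly.

\subsection{Resonant planes}
Let $I_1,I_2,I_3$ be cosets of a subgroup $I\subset\Z/r$ of order divisible by $p$, with $I_1+I_2+I_3=I$. Consider the classes which are supported on the lines $L_l(i)$, $i\in I_l$, and have zero sum at each inner point lying on three of these lines. They are given by affine functions on the $I_l$ with a common linear part. So they form a space of dimension $3$, which we call an \emph{affine component}. Cup products vanish on it, by Lemma~\ref{lem:cup}. For $I=\Z/r$ this is the component considered in~\cite{Ma}.

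A \emph{plane} is a subspace $\langle\l,\mu\rangle\subset H^1(X_r)$ of dimension $2$ with $\l\cup\mu=0$. For a plane, put $V=\F_p^2$, $v=(\l,\mu)$, $v_l=v(H_l)$ and $f_l(i)=v(L_l(i))$. An inner point is \emph{active} if its three values are not collinear. They then have sum zero.

\begin{proposition}\label{pr:planes}
Every plane is of one of the following types.
\begin{enumerate}
\item[(a)] It is supported on the lines through a vertex.
\item[(b)] It has an active point, with values $\xi,\xi',\xi''$, and these are the only non-zero values of the $f_l$. Up to order, $f_1,f_2,f_3$ take them with the multiplicities in the rows of one of the matrices
\[
\begin{pmatrix}\ell&0&0\\0&\ell&0\\0&0&\ell\end{pmatrix},\qquad
\begin{pmatrix}\ell&\ell&0\\\ell&\ell&0\\0&0&\ell\end{pmatrix},\qquad
\begin{pmatrix}\ell&\ell&\ell\\\ell&\ell&\ell\\\ell&\ell&\ell\end{pmatrix}.
\]
For the first and third matrices, the corresponding fibers of the $f_l$ are cosets of a subgroup of order $\ell$. The plane is pulled back from a free group.
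\item[(c)] It lies in an affine component.
\end{enumerate}
\end{proposition}

The planes of type (b) come from multinets in the sense of~\cite{FY}.

\begin{proof}
We use Lemma~\ref{lem:cup} throughout. By the double points, $v_l$ is collinear with each value of $f_l$.

To prove the last assertion of (b), it is enough to lift $\l,\mu$ to integral classes with zero cup product. Such classes are given by units $g_1,g_2$ on $X_r$, and $d\log g_1\wedge d\log g_2=0$ because the algebra of these logarithmic forms embeds in cohomology~\cite{Br}. So $(g_1,g_2)$ factors through a smooth affine curve, whose group is free.

\smallskip
\emph{Case 1: no point is active.}
Any two values from different families are then collinear. If two of the $f_l$ were non-zero, then all values of the $f_l$ and two of the $v_l$ would be collinear. So would the third, since the total sum is zero, and $v$ would not span $V$. Hence we may assume that $f_2=f_3=0$. The sum at the first vertex is then $-v_1$. If $v_1\neq0$, all values would be multiples of $v_1$. So $v_1=0$, and we are in (a).

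\smallskip
From now on some point is active. Let $\Gamma_l\subset\Z/r\times V$ be the set of points $(i,f_l(i))$ with $f_l(i)\neq0$. Write $\bar x\in V$ for the second component, or \emph{value}, of $x$. The basic rule is:
\begin{equation}\label{eq:rule}
\begin{gathered}
\text{if $x,y$ lie in two different $\Gamma_l$ and $\bar x,\bar y$ are independent,}\\
\text{then $-x-y$ lies in the third.}
\end{gathered}
\end{equation}

\emph{Case 2: the values of each $f_l$ are collinear.}
Let $\xi,\xi',\xi''$ be the values at an active point. By~\eqref{eq:rule}, each $f_l$ is constant on its support, and the sum of any two supports lies in the negative of the third. So the supports are cosets of one subgroup, of order $\ell$, say. The double points and the total sum give $(v_1,v_2,v_3)=\theta(\xi,\xi',\xi'')$. The vertices give $\theta(\ell-\theta)=0$. Replace $\xi,\xi'$ by a basis of $\Z^2$, and $\theta$ by the integer $0$ or $\ell$. This is an integral lift with zero cup product, so we are in (b).

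\smallskip
It remains to treat the situation where some family, say $\Gamma_2$, contains points $y,y'$ with independent values $\xi,\xi'$. Put $\eta=y-y'$ and $w=\bar\eta$. Join $x\in\Gamma_1\sqcup\Gamma_3$ to $-x-y$ if $\bar x\notin\langle\xi\rangle$, and to $-x-y'$ if $\bar x\notin\langle\xi'\rangle$. In this bipartite graph all degrees are $1$ or $2$. There is no cycle: the values on one side of a cycle would fill a line parallel to $w$, and such a line meets $\langle\xi\rangle$. So each component is a path. Starting from an end, we find that its values are
\[
m\xi',\quad-m\xi'-\xi,\quad(m-1)\xi'+\xi,\quad\dots,\quad m\xi\qquad(1\le m<p).
\]
Its alternate vertices $x_0,\dots,x_m$ satisfy $x_k=x_0+k\eta$.

\smallskip
\emph{Case 3: $m=1$ for all paths and all choices of the family and of $y,y'$.}
Put $\xi''=-\xi-\xi'$. Each path has values $\xi',\xi'',\xi$. So these are the only non-zero values of $f_1$ and $f_3$, and the multiplicities of $\xi,\xi',\xi''$ have the form $(\ell,\ell,\ell')$ and $(\ell',\ell',\ell)$. We may assume that $\ell>0$. Using points of $\Gamma_1$ with values $\xi,\xi'$, we see that $f_2$ has the same multiplicities as $f_1$, and no other non-zero values.

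If $\ell'=0$, then $v_1=v_2=0$ and $v_3=\ell\xi''$. If $\ell'>0$, then all $v_l$ vanish, and the pair of values $\xi,\xi''$ gives $\ell'=\ell$. In that case $f_1^{-1}(\xi)=f_1^{-1}(\xi')+j-j'$ for all $j\in f_2^{-1}(\xi)$ and $j'\in f_2^{-1}(\xi')$. So $f_1^{-1}(\xi)$ is stable under a subgroup of order at least $\ell$, and it is a coset. The same applies to the other fibers. In both situations, replacing $\xi,\xi'$ by a basis of $\Z^2$ gives an integral lift with zero cup product. We are in (b).

\smallskip
\emph{Case 4: some path has $m\ge2$.}
Say that $x_0,\dots,x_m\in\Gamma_1$. Define the \emph{level} to be the linear form on $V$ which equals $1$ on $\xi$ and $\xi'$. It vanishes on $w$. Suppose that $x,x+\eta$ lie in one $\Gamma_l$ and that $u$ lies in another. Two applications of~\eqref{eq:rule} show that $u+\eta$ lies in the same set as $u$, unless
\begin{equation}\label{eq:block}
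\bar u,\ \bar x+w\ \text{ are collinear}\qquad\text{or}\qquad\bar u+w,\ \bar x\ \text{ are collinear}.
\end{equation}
For $u\in\Gamma_2$ with $\bar u=\xi'+sw$, and $x=x_k$, this means that $k\equiv ms-1$ or $k\equiv ms+m$ modulo $p$. Some $k$ with $0\le k<m$ avoids both; for $m=2$ this is because $3\not\equiv\pm1$. Hence $y'+\Z\eta\subset\Gamma_2$.

The values on this orbit are $p\ge3$ pairwise independent vectors. If $u$ has non-zero level, then \eqref{eq:block} excludes at most two of them. So $\Gamma_1$ and $\Gamma_3$ contain the $\eta$-orbit of each of their points of non-zero level. Using the orbit of $x_0$, we get the same for $\Gamma_2$.

Next let $x,u$ lie in different $\Gamma_l$, with $x$ of non-zero level. We claim that the orbit of $t=-x-u$ lies on the graph of the third function. If $u$ has level zero, this follows from~\eqref{eq:rule}. Otherwise it suffices to treat $t$ itself, and we can use all the pairs $(x+k\eta,u-k\eta)$. If $\bar t\neq0$, one of these pairs has independent values. If $\bar t=0$, the value of the third function at the position of $t$ is collinear with every $\bar x+kw$, so it is zero. This proves the claim.

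If $u$ has level zero, we can choose such an $x$ in $\Gamma_1$ or $\Gamma_2$ and apply the claim to $x$ and $-x-u$. So the orbit of $u$ also lies on the graph of its own function. Hence $\tilde\Gamma_l=\Gamma_l+\Z\eta$ lies on the graph of $f_l$. Moreover, for $x,u$ in two different $\tilde\Gamma_l$, the point $-x-u$ lies in the third, unless both levels are zero.

If $u,u'$ have non-zero levels and lie in the same $\tilde\Gamma_l$, then the other two sets are stable under $u-u'$ and $\eta$. The stabilizer of a non-empty subset of a graph embeds in $\Z/r$, so it is cyclic. Therefore $\bar u-\bar u'\in\langle w\rangle$, and each family has at most one non-zero level. Suppose that a family has the levels $0$ and $s\neq0$. Choose a second family with a level $s_1\ne0$. The third has the levels $-s_1$ and $-s_1-s$, so $s_1=-s$. Then the second has the levels $-s$ and $-2s$, which is impossible.

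So the level is constant on each family, and it is non-zero on the first two. The closure rule thus has no exceptions, and the $\tilde\Gamma_l$ are cosets of the graph of a surjection $I\to\langle w\rangle$, where $I\subset\Z/r$. Each $f_l$ has sum zero. As $f_1$ and $f_2$ span $V$, we get $v_1=v_2=0$, and then $v_3=0$. We are in (c).
\end{proof}

\begin{proposition}\label{pr:perp}
Assume that $p\ge5$ or $p\nmid r$. For $\l\neq0$, the space $\l^\perp=\{\mu:\l\cup\mu=0\}$ is one of the following: the line $\langle\l\rangle$, the space of classes supported on the lines through a vertex, a plane of type {\rm(b)}, or an affine component.
\end{proposition}

\begin{proof}
A non-zero class in a plane of type (b) or (c) is non-zero on at least two families. A non-zero class cannot be supported at two different vertices. So if $\l$ lies in a plane of type (a), then $\l^\perp$ is the second space in the list. Assume that it does not.

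The class $\l$ lies in at most one affine component. Indeed, on two families its support fills more than half of $I_l$, and this determines the cosets. So we are done if $\l$ lies in no plane of type (b).

Let $\Pi$ be a plane of type (b) through $\l$, with an active point $P$. Then $\l(\d_P)=0$ and $\l$ is non-zero at $P$, so $\mu(\d_P)=0$ for all $\mu\in\l^\perp$. Hence $\l^\perp=\Pi\oplus J$, where $J$ consists of the classes in $\l^\perp$ which vanish on the three lines through $P$. Suppose that $0\ne\mu\in J$. The values of the plane $\langle\l,\mu\rangle$ at $P$ are collinear, have sum zero, and are not all zero. For a plane of type (b) this requires $p=3$ and three equal values.

If $p\ge5$, it follows that $\l$ lies in an affine component $C$, and that $J\subset C\subset\l^\perp$. As $\l$ is non-zero on two lines through $P$, all three belong to the cosets defining $C$. So $C$ and $\Pi$ have the same restriction to $P$, and $\l^\perp=C$.

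If $p=3$, then $3\nmid r$, and every plane through $\l$ has type (b). We may scale $\l$ to be $1$ on the three lines through $P$. Looking at $\Pi$, we see that $\l$ takes only the values $0,1$ on the families. So in any plane through $\l$, the coordinate $\l$ equals $1$ on $\xi,\xi',\xi''$. All these planes therefore have the same supports in the three families.

The plane $\langle\l,\mu\rangle$ corresponds to the third matrix, so each support has $3\ell$ elements. This excludes the second matrix for the other planes, and also the first, since $3\ell\nmid r$. Thus every class in $\l^\perp$ is constant on the same three cosets in the first family. It is determined by these three values, whose sum is zero. So $\dim\l^\perp\le2$, contrary to $J\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exact}}
Let $p\mid r$. Proposition~\ref{pr:three} gives a non-vanishing triple product if $p=3$, and Theorem~\ref{th:long} gives a non-vanishing fourfold product if $p\ge5$.

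Now assume that $p\ge5$ or $p\nmid r$, and let $\langle\l_1,\dots,\l_n\rangle$ be non-vanishing. Then all the $\l_i$ are non-zero and $\l_i\cup\l_{i+1}=0$. Cup products vanish on each space listed in Proposition~\ref{pr:perp}, so $\l_i^\perp=\l_{i+1}^\perp$. Hence all the $\l_i$ lie in one such space. The first three kinds are pulled back from free groups. So the space is an affine component, which forces $p\mid r$.

It remains to exclude $n=3$ for $p\ge5$. After a diagonal change of coordinates, we have $I_1=I_2=I_3=I$. The component is then pulled back, by the $(|I|/p)$-th power map, from the affine component of $X_p$. The latter is spanned by the classes $\a,\b,\g$ of Section~\ref{sub:classes}, with $q=p$.

All cup products of these classes vanish in $H^2(Q)$. The squares vanish because $p$ is odd. We have $\a\cup\b=0$ because $U_3$ has exponent $p$. Finally, $\a\cup\g=\b\cup\g=0$, because $\omega$ lifts $\g$ to a cocycle with values in $R_2$; here we use $p-2\ge2$. So every triple product in the component is defined on $Q$, and by Lemma~\ref{lem:zero} it vanishes on $X_p$, hence on $X_r$. \qed

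\section{Further questions}\label{sec:quest}

\begin{enumerate}
\item Do line arrangements realize the lengths left open in the introduction? In particular, is there a non-vanishing fivefold product for every prime?
\item Theorem~\ref{th:long} gives non-vanishing products over $\F_2$ on $\A(r,1,3)$ when $4\mid r$. Is this condition necessary?
\item Can a single arrangement have non-vanishing products of unbounded length?
\end{enumerate}

\end{document}
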